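\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\title{Universality of the Lerch zeta-function with an irrational twist
and of other Dirichlet series without Euler product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tom}{\tilde\omega}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\maketitle

\begin{abstract}
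We prove a Voronin universality theorem for the Lerch zeta-function $L(\lambda,\alpha,s)$ for every rational $\alpha$ and every irrational $\lambda$. With no Diophantine condition it holds on small discs and on all vertical segments in the strip $\frac12<\Re(s)<1$. If $\lambda$ is not a Liouville number it holds on all compact subsets of the strip with connected complement. We also give two general criteria which derive universality from cancellation in bilinear sums of the coefficients. They apply to the Thue--Morse and Rudin--Shapiro Dirichlet series, to Kubota's series of cubic Gauss sums, and to series with quadratic phases.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Write $e(x)=e^{2\pi ix}$ and $\norm{f}_K=\max_K|f|$. The following property is often called strong universality, since the target $f$ may have zeros.

\begin{defn}
A function $F$ is \emph{universal} on a compact set $K$ if
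\[
\liminf_{T\to\infty}\frac1T\operatorname{meas}\left\{t\in[0,T]:\norm{F(\cdot+it)-f}_K<\eps\right\}>0
\]
for every $\eps>0$ and every $f$ which is continuous on $K$ and analytic inside.
\end{defn}

Voronin's theorem \cite{Voronin} was extended to Hurwitz zeta-functions by Gonek \cite{Gonek} and Bagchi \cite{Bagchi}. One expects the Lerch zeta-function
\[
L(\lambda,\alpha,s)=\sum_{n=0}^\infty\frac{e(\lambda n)}{(n+\alpha)^s}\qquad(0<\alpha,\lambda\le1)
\]
to be universal in the strip $\frac12<\Re(s)<1$ unless $\lambda,\alpha\in\{\frac12,1\}$. The classical methods treat transcendental $\alpha$, and rational pairs $\lambda,\alpha$; see \cite[Chapter 6]{GaLa}. Andersson \cite{Andersson} proved a rescaled form of universality near $\Re(s)=1$ for every irrational $\alpha$. He pointed out that the case of rational $\alpha$ and irrational $\lambda$ is open, both in his setting and in the critical strip.\footnote{A solution was announced in the preprint \cite{Righetti}. There $\lambda$ is replaced by a convergent $a/q$, and the set of good shifts for $a/q$ is intersected with a set whose density tends to $1$ as $q\to\infty$. The density of the first set also depends on $q$ and is not estimated, so the argument is incomplete.} Our main result deals with this case in the critical strip.

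\begin{thm}\label{th1}
Let $0<\alpha\le1$ be rational and let $\frac12<\sigma_0<1$. There is an $r=r(\alpha,\sigma_0)>0$ such that, for every irrational $\lambda$, the function $L(\lambda,\alpha,s)$ is universal on
\begin{enumerate}
\item[\rm(i)] every closed disc of radius $r$ with centre on the line $\Re(s)=\sigma_0$;
\item[\rm(ii)] every closed segment of that line.
\end{enumerate}
If $\lambda$ is not a Liouville number, then it is universal on
\begin{enumerate}
\item[\rm(iii)] every compact subset of $\frac12<\Re(s)<1$ with connected complement.
\end{enumerate}
\end{thm}

We have not been able to prove (iii) for Liouville numbers.

The known proofs of universality rest on Euler products or on linearly independent frequencies; see \cite{BaKo,Matsumoto,Steuding}. In both situations one has to approximate by a sum of independent terms. In Theorem \ref{th1} the function is essentially an ordinary Dirichlet series
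\[
D(s)=\sum_{n=1}^\infty a_nn^{-s}
\]
which depends on the independent quantities $p^{-it}$ in a non-linear way, and taking logarithms does not help. We control this non-linearity by bilinear sums, and the same idea works for many other series. Throughout, we assume that for some $B$, some $\frac12\le\theta<1$ and every $\eps_1>0$,
\begin{equation}\label{A}
|a_n|\le B\tau(n)^B,\qquad
\sum_{x<n\le x+H}a_n\ll_{\eps_1}H^{1/2}x^{\theta-1/2+\eps_1}\quad(1\le H\le x),
\end{equation}
where $\tau$ is the divisor function. Then $D(s)$ converges for $\Re(s)>\theta$. We say that $a_n$ has \emph{bilinear cancellation in the range $\kappa$} if for some $c>0$
\begin{equation}\label{B}
\sum_{M<m\le2M}\ \sum_{N<n\le2N}u_mv_na_{mn}\ll(MN)^{1-c}
\qquad(N^\kappa\le M\le N),
\end{equation}
uniformly for $|u_m|,|v_n|\le1$.

\begin{thm}\label{th2}
Suppose that $a_n$ satisfies \eqref{A} and has bilinear cancellation in the range $\frac25$. Suppose also that $|a_p|\gg1$ on a set of positive lower density in the primes. Then for each $\theta<\sigma_0<1$ there is an $r>0$ such that $D$ is universal on every closed disc of radius $r$ with centre on $\Re(s)=\sigma_0$.
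\end{thm}

With more information about the primes we reach the whole strip.

\begin{thm}\label{th3}
Suppose that $|a_n|\le1$, that \eqref{A} holds, and that $a_n$ has bilinear cancellation in every range $\kappa>0$. Suppose also that for some $b,c>0$
\begin{equation}\label{P}
\sum_{p\le x}|a_p|^2=b\operatorname{li}(x)+O\Bigl(\frac{x}{\log^4x}\Bigr),\qquad
\sum_{p\le x}a_{dp}\overline{a_p}\ll x^{1-c}\quad(2\le d\le x^c).
\end{equation}
Then for each integer $h\ge1$ the function $h^sD(s)$ is universal on every compact subset of $\theta<\Re(s)<1$ with connected complement.
\end{thm}

\begin{thm}\label{th4}
\begin{enumerate}
\item[\rm(a)] If $a_n=\pm1$ is the Thue--Morse or the Rudin--Shapiro sequence, the conclusion of Theorem \ref{th2} holds with $\theta=\frac12$.
\item[\rm(b)] The same conclusion holds with $\theta=\frac{11}{12}$ for Kubota's series $\sum\tilde g(\mathfrak c)N(\mathfrak c)^{-s}$. Here $\mathfrak c\equiv1\pmod3$ runs over Eisenstein integers and $\tilde g(\mathfrak c)$ is the cubic Gauss sum divided by $|\mathfrak c|$.
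\item[\rm(c)] If $a_n=e(\lambda n^2)$ with $\lambda$ real, algebraic and irrational, the conclusion of Theorem \ref{th3} holds with $\theta=\frac12$.
\end{enumerate}
\end{thm}

By Rouch\'e's theorem, each of these functions takes every complex value $\gg T$ times up to height $T$ in every substrip of the strip in question.

We use Bagchi's random model \cite{Bagchi}, in which $n^{-it}$ is replaced by a random multiplicative function $\omega(n)$, and we give the values $\omega(p)$ a small bias. In Theorem \ref{th2} the linear effect of the bias produces the target, and \eqref{B} makes the other effects negligible. In Theorem \ref{th3} these effects are corrected recursively, in the spirit of Cassels \cite{Cassels} and Andersson \cite{Andersson}.

For a Liouville number $\lambda$ the estimate \eqref{B} is false. On very long ranges $e(\lambda n)$ is a combination of a few Dirichlet characters, and a bias which correlates with one of them is amplified exponentially. The main new step is to bias only the \emph{products} $\omega(m)\omega(p)$ of two primes, in the direction of $e(-\lambda mp)$, at a scale given by a convergent of $\lambda$. The argument behind the theorems of Daboussi and Montgomery--Vaughan \cite{MV} shows that such a bias correlates with no multiplicative function at all. The computation of its effect is modelled on Wick's formula for Gaussian variables.

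\section{Proof of universality on small discs}

Let $\omega$ be completely multiplicative and unimodular. Under Haar measure the $\omega(p)$ are independent and uniform on the unit circle. The series $D(s,\omega)=\sum a_n\omega(n)n^{-s}$ then converges in mean square, unconditionally and locally uniformly in $\Re(s)>\frac12$. We write $\sigma=\Re(s)$. The first lemma is standard.

\begin{lem}\label{limit}
Assume \eqref{A}, let $h\ge1$ be an integer, and let $K\subset\{\sigma>\theta\}$ be compact with connected complement. If the event
\begin{equation}\label{event}
|\omega(h)-1|<\eps,\qquad\norm{D(\cdot,\omega)-f}_K<\eps
\end{equation}
has positive Haar measure for every $\eps>0$ and every polynomial $f$, then $h^sD(s)$ is universal on $K$.
\end{lem}

\begin{proof}
Let $F_j$ be the part of $D$ with $2^j\le n<2^{j+1}$. For $T\ge1$ we have
\[
\int_{-T}^T|F_j(\sigma+it)|^2dt\ll T\,2^{2j(\theta-\sigma+\eps_1)}.
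\]
If $2^j<T$ this is the mean value theorem for Dirichlet polynomials. Otherwise it follows from \eqref{A}, partial summation and Gallagher's inequality \cite{Gallagher}
\[
\int_{-T}^T\Bigl|\sum c_nn^{-it}\Bigr|^2dt\ll T^2\int_0^\infty\Bigl|\sum_{y<n\le ye^{1/T}}c_n\Bigr|^2\frac{dy}y.
\]
By subharmonicity $\frac1T\int_0^T\norm{F_j(\cdot+it)}_K^2dt\ll2^{-cj}$ for some $c>0$, uniformly in $T\ge1$. The same bound holds for the random model. The Kronecker--Weyl theorem, applied to partial sums, now shows that $(h^{-it},D(\cdot+it))$ converges in distribution to $(\omega(h),D(\cdot,\omega))$. Since \eqref{event} is an open condition, the corresponding set of $t$ has positive lower density. Finally, by Mergelyan's theorem, $h^{-s}$ times any admissible target is a uniform limit of polynomials.
\end{proof}

Countably many polynomials are dense in the space of targets. Hence for each $\eps$ there is \emph{some} polynomial $f_0$ for which \eqref{event} has positive measure.

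For $|b|\le\frac14$ let $\nu_b$ be the measure on the circle $|w|=1$ with density $2\Re e^{b\bar w}-1$ with respect to the uniform measure. This density lies between $0$ and $2$, and $\int w^jd\nu_b=b^j/j!$ for $j\ge0$.

\begin{defn}
We say that $\omega$ has \emph{bias} $\beta$ if the $\omega(p)$ are drawn in increasing order of $p$ with conditional laws $\nu_{\beta_p}$. Here $\beta_p$ may depend on the earlier values, $|\beta_p|\le\frac14$, and $\beta_p=0$ outside a fixed finite set of primes.
\end{defn}

The law of such an $\omega$ has bounded density, so an event of positive probability has positive Haar measure. Define multiplicative functions $E_\beta$ and $\tom$ by
\begin{equation}\label{conv}
E_\beta(p^j)=\frac{\beta_p^j}{j!},\qquad\omega=\tom*E_\beta.
\end{equation}
Thus $\sum_j\tom(p^j)y^j=e^{-\beta_py}(1-\omega(p)y)^{-1}$. It follows that $|\tom(p^j)|\le2$, and that $\tom(p^j)$ has conditional mean zero for $j\ge1$.

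\begin{lem}\label{noise}
Let $k\ge2$ and $\eps_1,\eta>0$. Uniformly in the bias and in the constants $c_v$,
\begin{equation}\label{moment}
\Bigl(\E\Bigl|\sum_vc_v\tom(v)\Bigr|^k\Bigr)^{2/k}\ll_{k,\eps_1}\sum_v|c_v|^2v^{\eps_1}.
\end{equation}
Moreover, for any fixed set $\mathcal V$ of positive integers, with probability at least $1-\eta$,
\begin{equation}\label{N}
\sum_{v\le x,\ v\in\mathcal V}\tom(v)a_{vn}\ll_{\eps_1,\eta,B}x^{1/2}(xn)^{\eps_1}\qquad\text{for all }x,n\ge1.
\end{equation}
\end{lem}

\begin{proof}
We use the usual martingale decomposition by the largest prime factor (cf.\ \cite{Harper}). For a finite sum write $S=\sum c_v\tom(v)=c_1+\sum_p\sum_{j\ge1}\tom(p^j)S_{p,j}$, where $S_{p,j}$ is a sum of the same kind which involves only primes below $p$. The inequalities of Burkholder, Minkowski and Cauchy--Schwarz give
\[
\norm S_{L^k}^2\le C_k\Bigl(|c_1|^2+8\sum_{p,j}j^2\norm{S_{p,j}}_{L^k}^2\Bigr).
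\]
By induction on the number of primes, $\norm S_{L^k}^2\le C_k\sum_v|c_v|^2\prod_{p^j\|v}8C_kj^2$. This proves \eqref{moment}. In particular the sum in \eqref{N} has $L^k$-norm $\ll x^{1/2}(xn)^{\eps_1/2}$. Apply Markov's inequality with $k\ge4/\eps_1$ and sum over the integers $x,n$.
\end{proof}

The linear approximation problem is solved by the next lemma, which is proved in Section \ref{sec4}.

\begin{lem}\label{approx}
Given $\delta,\eta,R\in(0,1)$ and $C\ge1$ there is an $r>0$ such that the following holds for all $\eps,C'>0$ once $X$ is large enough. Let $0\le u\le X$, and let $\cQ$ be a set of primes with $X\le\log p\le2X$ and $\sum_{p\in\cQ}1/p\ge\eta$. Let $f$ and $A_p$ $(p\in\cQ)$ be analytic on $|z|\le R$, with $|f|\le C'$, $|A_p|\le C$ and $|A_p(0)|\ge1/C$. Then there are numbers $|w_p|\le e^{\delta X}$ such that
\[
\max_{|z|\le r}\Bigl|e^{-uz}\sum_{p\in\cQ}\frac{w_p}{p^{1+z}}A_p(z)-f(z)\Bigr|\le\eps.
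\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{th2}]
After a vertical translation the centre is $\sigma_0$. Let $c\le1$ be as in \eqref{B}, and put
\[
z=s-\sigma_0,\quad\Delta=\sigma_0-\tfrac12,\quad R=\frac\Delta2,\quad\kappa=\frac c6,\quad
\delta=\min\Bigl(\frac{\kappa\Delta}{50},\frac{1-\sigma_0}2\Bigr),\quad\eps_1=\frac\delta2.
\]
Fix a polynomial $f$ and $\eps>0$, and let $X$ be large. Let $\cP$ consist of the primes with $X\le\log p\le1.1X$ in the set where $|a_p|\gg1$. By partial summation $1\ll\sum_{p\in\cP}1/p\le1$. In this proof $n$ and $v$ are composed of primes from $\cP$, and $d$ is free of such primes. Almost surely
\[
D(s,\omega)=\sum_n\omega(n)n^{-s}D_n(s),\qquad D_n(s)=\sum_d\omega(d)a_{dn}d^{-s}.
\]

Under Haar measure we have $\E D_p(\sigma_0)=a_p$ and $\E\max_{|z|\le R}|D_p|^2\ll1$ for $p\in\cP$. Call $p$ good if $|D_p(\sigma_0)|\ge1/C$ and $\max_{|z|\le R}|D_p|\le C$. If $C$ is a large constant, the inequalities of Paley--Zygmund and Markov show that each $p$ is good with probability $\gg1$. So there is an $\eta>0$ such that, with probability at least $2\eta$, the set $\cQ$ of good primes satisfies $\sum_{p\in\cQ}1/p\ge\eta$. Here $C$ and $\eta$ do not depend on $f,\eps,X$. By \eqref{N} with $\beta=0$ and partial summation, outside an event of probability $\eta$ we also have
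\begin{equation}\label{tail}
D_n(s)\ll n^{\eps_1},\qquad\sum_{d>y}\omega(d)a_{dn}d^{-s}\ll n^{\eps_1}y^{-\Delta/4}\qquad(|z|\le R,\ y\ge1).
\end{equation}
Fix the $\omega(p)$ with $p\notin\cP$ so that all this holds. By Fubini's theorem and Lemma \ref{limit} it suffices to approximate $f$ with positive probability in the remaining variables.

Take $r$ from Lemma \ref{approx}, decreased so that $r\le\delta/4$ and $r<\sigma_0-\theta$. The lemma gives numbers $\beta_p=w_pp^{\sigma_0-1}$, zero outside $\cQ$, such that
\begin{equation}\label{lin}
\max_{|z|\le r}\Bigl|D_1(s)+\sum_p\beta_pp^{-s}D_p(s)-f(s)\Bigr|\le\frac\eps2.
\end{equation}
We have $|\beta_p|\le\frac14$, so we may use $\beta$ as a bias on $\cP$. By \eqref{conv},
\[
D(s,\omega)=\sum_v\frac{\tom(v)}{v^s}\sum_{k\ge0}S_k(v),\qquad
S_k(v)=\frac1{k!}\sum_{p_1,\dots,p_k}\frac{\beta_{p_1}\cdots\beta_{p_k}}{(p_1\cdots p_k)^s}D_{vp_1\cdots p_k}(s).
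\]
Let $|z|\le2r$, so that $|\beta_pp^{-s}|\le e^{2\delta X}/p$, and put $y=e^{\kappa kX}$. If $v\ge y$, then \eqref{tail} gives
\[
S_k(v)\ll v^{\eps_1}e^{3\delta kX}/k!\ll v^{\Delta/8}/k!.
\]
This includes all terms with $k\le1$ and $v>1$, since then $v\ge e^X$.

Now let $k\ge2$ and $v<y$. By \eqref{tail} the terms $d>y$ contribute $\ll v^{\eps_1}e^{3\delta kX}y^{-\Delta/4}$ to $S_k(v)$. For each $d\le y$ apply \eqref{B} to the variables $dvp_1\cdots p_j$ and $p_{j+1}\cdots p_k$, where $j=\lfloor k/2\rfloor$. The ratio of their logarithms, in either order, is at most $2.2$. There are $O((kX)^2)$ dyadic boxes, and each contributes
\[
\ll\frac{j!\,(k-j)!}{k!}\,e^{2\delta kX}dv\,e^{-ckX}.
\]
Since $\sum_{d\le y}dv\le y^3=e^{ckX/2}$, we obtain $S_k(v)\ll v^{\eps_1}e^{-\delta kX}$.

Therefore $\sum_{k\ge2}S_k(1)=o(1)$, while $\sum_kS_k(v)\ll v^{\Delta/8}$ for $v>1$. By \eqref{moment} the terms with $v>1$ have mean square $\ll\sum_{v\ge e^X}v^{-1-\Delta/2}=o(1)$, uniformly in $|z|\le2r$. By Cauchy's formula they tend to zero in probability, uniformly on $|z|\le r$. What remains is $S_0(1)+S_1(1)$, and \eqref{lin} completes the proof.
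\end{proof}

\section{Proof of universality of the Lerch zeta-function}\label{sec3}

Let $\alpha=a/h$ in lowest terms and put $\vartheta=\lambda/h$. Then $L(\lambda,\alpha,s)=e(-\lambda\alpha)h^sD(s)$, where
\begin{equation}\label{an}
a_n=e(\vartheta n)\mathbf 1_{n\equiv a\,(h)}=\frac1h\sum_{j=1}^he\Bigl(-\frac{ja}h\Bigr)e\Bigl(\Bigl(\vartheta+\frac jh\Bigr)n\Bigr).
\end{equation}
The partial sums of $a_n$ are bounded, so \eqref{A} holds with $\theta=\frac12$.

We need three classical facts (see \cite{Gallagher,IK}). The first is Hoheisel's theorem: with an absolute $c_0>0$, a fixed reduced residue class contains $\gg y/\log x$ primes in $(x,x+y]$ if $x^{1-c_0}\le y\le x$ and $x$ is large. The second is the large sieve: for points $\xi_i$ which are $\rho$-spaced modulo $1$, we have $\sum_i|\sum_{n\le N}c_ne(\xi_in)|^2\le(N+\rho^{-1})\sum|c_n|^2$. The third follows from the second on splitting the range of $m$ into intervals of length $q'/2$. It states that if $(b,q')=1$ and $|\xi-b/q'|\le q'^{-2}$, then
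\begin{equation}\label{vin}
\sum_{m\le N_1}\sum_{n\le N_2}u_mv_ne(\xi mn)\ll\norm u_2\norm v_2\Bigl(\frac{N_1N_2}{q'}+N_1+N_2+q'\Bigr)^{1/2}.
\end{equation}

Let $q$ run over the large denominators of convergents of $\vartheta$. With $\delta>0$ small in terms of $\sigma_0$, define $M,X,W$ by
\[
M=q^{1/3}=e^{(1-\sigma_0)X/2},\qquad W=e^{\delta X}.
\]
Note that $e^X>M^4$. Let $\cP=\cP_q$ be the set of primes $p\equiv a\pmod h$ with $X\le\log p\le2X$. With $z=s-\sigma_0$, let $\cG_q$ be the set of functions
\begin{equation}\label{g}
g(s)=M^{-z}\sum_{p\in\cP}\frac{w_p}{p^{1+z}},\qquad|w_p|\le W.
\end{equation}
The following lemma, proved in Section \ref{sec5}, says that any such function can be added to $D(s,\omega)$.

\begin{lem}\label{shift}
Let $\delta$ be small enough in terms of $\sigma_0$, and let $K\subset\{|\Re z|<\delta\}$ be compact. For each $g\in\cG_q$ there are functions $\beta_p$ $(p\in\cP)$ of $(\omega(m))_{m\le2M}$, with $|\beta_p|\le\frac14$, which have the following property. Let $\omega$ be Haar distributed, and obtain $\omega'$ from $\omega$ by redrawing the values at $p\in\cP$ independently from $\nu_{\beta_p}$. Then, uniformly in $g$,
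\[
\E\norm{D(\cdot,\omega')-D(\cdot,\omega)-g}_K^2\to0\qquad(q\to\infty).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{th1}]
We begin with a reduction for (i) and (ii). Let $K\subset\{|\Re z|<\delta\}$ be a disc or a vertical segment with centre $\sigma_0$. Fix a polynomial $f$ and $\eps>0$. Choose a polynomial $f_0$ for which \eqref{event} has measure $\eta>0$.

Start with a Haar distributed $\omega^{(0)}$. Obtain $\omega^{(i)}$ from $\omega^{(i-1)}$ by the redrawing in Lemma \ref{shift}, using some $g_i\in\cG_{q_i}$. Whatever the $g_i$ are, the law of $\omega^{(i-1)}$ has density at most $\prod_{l<i}2^{|\cP_{q_l}|}$. We can therefore choose $q_1<q_2<\cdots$ so that no prime factor of $h$ is redrawn and so that, for all choices of the $g_i$,
\[
\bigl(\E\norm{D(\cdot,\omega^{(i)})-D(\cdot,\omega^{(i-1)})-g_i}_K^2\bigr)^{1/2}\le2^{-i-1}\eps\sqrt\eta.
\]
Suppose we can find $J$ and $g_i\in\cG_{q_i}$ with
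\begin{equation}\label{dense}
\norm{g_1+\dots+g_J-(f-f_0)}_K\le\eps.
\end{equation}
By Chebyshev's inequality $\omega^{(J)}$ then satisfies \eqref{event}, with $3\eps$ in place of $\eps$, with probability at least $3\eta/4$. Its law has bounded density, so Lemma \ref{limit} applies.

\begin{description}
\item[Discs:] We have $\sum_{p\in\cP}1/p\gg_h1$. Lemma \ref{approx} with $A_p=1$ and $u=\log M$ gives \eqref{dense} with only one non-zero $g_i$. The radius $r<\delta$ depends only on $h$ and $\sigma_0$.

\item[Segments:] The finite sums $\sum g_i$ form a convex balanced subset of $C(K)$. Suppose it is not dense. By the Hahn--Banach theorem some complex measure $\mu\ne0$ on $K$ is bounded on it. Put $\Phi(x)=\int e^{-xz}d\mu$. Since $z$ is purely imaginary on $K$, this is a non-zero entire function of exponential type, and $\Phi,\Phi'$ are bounded on $\R$. For $q=q_i$ we have
\[
\sum_{p\in\cP}\frac{|\Phi(\log M+\log p)|}p\ll\frac1W.
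\]
By Hoheisel's theorem, the $p\in\cP$ with $\log p$ in a given subinterval of $[X,2X]$ of length $W^{-1/2}$ satisfy $\sum1/p\gg W^{-1/2}/X$. Hence $\Phi(x)\ll XW^{-1/2}$ for $X\le x-\log M\le2X$. This holds for arbitrarily large $X$, so
\[
\int_\R\frac{\log|\Phi(x)|}{1+x^2}\,dx=-\infty.
\]
That is impossible for a non-zero function of exponential type which is bounded on $\R$ \cite[Chapter III]{Koosis}. Thus \eqref{dense} can be achieved.

\item[$\lambda$ not a Liouville number:] We check the hypotheses of Theorem \ref{th3}. For some $A$, the distance from $n\vartheta$ to the nearest integer is $\gg n^{-A}$. Let $\xi=l\vartheta+j/h$ with $1\le l\le x^{1/(4A)}$. Dirichlet's theorem gives a reduced fraction $b/q'$ with $q'\le x^{1/2}$ and $|q'\xi-b|\le x^{-1/2}$, and then $q'\gg x^{1/(4A)}$. Taking $l=1$ and $x=MN$, we get \eqref{B} in every range from \eqref{an} and \eqref{vin}. The first part of \eqref{P} is the prime number theorem for progressions. Finally $a_{dp}\overline{a_p}$ vanishes unless $d\equiv1\pmod h$, when it equals $e((d-1)\vartheta p)\mathbf 1_{p\equiv a\,(h)}$. So the second part of \eqref{P} follows from Vinogradov's bound \cite[Chapter 13]{IK}
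\[
\sum_{p\le x}e(\xi p)\ll\bigl(xq'^{-1/2}+x^{4/5}+(xq')^{1/2}\bigr)\log^4x.\qedhere
\]
\end{description}
\end{proof}

\section{The linear problem -- Proof of Lemma \ref{approx}}\label{sec4}

\begin{lem}\label{regular}
Let $\Phi\ne0$ be a polynomial of degree at most $k$, and let $a>0$. For all real $x$ outside a set of measure $O(k/a)$ we have $|\Phi(x+z)|\le|\Phi(x)|e^{a|z|}$ for every $z\in\C$.
\end{lem}

\begin{proof}
Form $\Psi$ from $\Phi$ by reflecting the zeros in the upper half plane to the lower one. For $\Im w\ge0$ both $|\Phi(w)|$ and $|\Phi(\bar w)|$ are at most $|\Psi(w)|$, with equality on $\R$. In the upper half plane $\Psi'/\Psi$ is the Cauchy integral of a positive measure on $\R$ of mass at most $k$, namely the sum of the harmonic measures of the zeros. The non-tangential maximal function of a Cauchy integral is of weak type $(1,1)$ \cite[Chapter III]{Garnett}. So for $x$ outside a set of measure $O(k/a)$ we have $|\Psi'/\Psi(x+z)|\le a/2$ in the cone $|\Re z|\le\Im z$. For such $x$ it follows that $|\Phi(x+z)|\le|\Phi(x)|e^{a|z|/2}$ when $|\Re z|\le|\Im z|$. In the two remaining sectors apply the maximum principle to $\Phi(x+z)e^{\mp az/\sqrt2}$.
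\end{proof}

\begin{proof}[Proof of Lemma \ref{approx}]
We choose small constants $\eta',a,\kappa,r$ in this order, depending only on $\delta,\eta,R,C$. Put $x_p=u+\log p\in[X,3X]$ and $k=\lfloor\kappa X\rfloor$. If the conclusion fails, the Hahn--Banach theorem gives a measure $\mu$ of total variation $1$ on $|z|\le r$ with
\begin{equation}\label{HB}
C'\ge\Bigl|\int f\,d\mu\Bigr|>\eps+e^{\delta X}\sum_{p\in\cQ}\frac{|I_p|}p,\qquad I_p=\int e^{-x_pz}A_p(z)\,d\mu.
\end{equation}
Write
\[
\mu_j=\int z^jd\mu,\qquad\Phi(x)=\sum_{j\le k}\mu_j\frac{(-x)^j}{j!},\qquad A_p(z)=\sum_jA_{p,j}z^j.
\]
Replace the integrand of $I_p$ by its Taylor polynomial of degree $k$. By Cauchy's estimate on $|z|=\sqrt r\le\min(R,\frac12)$, the error is at most $2Ce^{3X\sqrt r}r^{(k+1)/2}$. So if $r$ is small enough,
\begin{equation}\label{Ip}
\Bigl|I_p-\sum_j(-1)^jA_{p,j}\Phi^{(j)}(x_p)\Bigr|\le e^{-X}.
\end{equation}

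We have $|\mu_j|\le(R/2)^j$, and the $j$th Taylor coefficient of $f$ is at most $C'R^{-j}$. Since $|\int f\,d\mu|>\eps$, there is a $j\ll1$ with $|\Phi^{(j)}(0)|=|\mu_j|\gg1$, where the constants do not depend on $X$. Markov's inequality for derivatives of polynomials gives $\max_{[0,4X]}|\Phi|\ge X^{-O(1)}$. Remez's inequality states that
\[
\max_{[0,4X]}|\Phi|\le\Bigl(\frac{16X}{\operatorname{meas}S}\Bigr)^k\sup_S|\Phi|\qquad(S\subset[0,4X]).
\]
Combine this with Lemma \ref{regular}. If $\kappa$ is small enough, then for all $x\in[0,4X]$ outside a set of measure $\eta'X$,
\begin{equation}\label{goodx}
|\Phi(x)|\ge e^{-\delta X/2},\qquad|\Phi(x+z)|\le|\Phi(x)|e^{a|z|}\quad(z\in\C).
\end{equation}
For such $x$, Cauchy's estimate on $|z|=j/a$ gives $|\Phi^{(j)}(x)|\le(ea)^j|\Phi(x)|$. If $|x_p-x|\le1$, Taylor's formula then gives
\[
|\Phi(x_p)-\Phi(x)|\le(e^{ea}-1)|\Phi(x)|,\qquad|\Phi^{(j)}(x_p)|\le e^{ea}(ea)^j|\Phi(x)|.
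\]
Recall that $|A_{p,0}|\ge1/C$ and $|A_{p,j}|\le CR^{-j}$. For small $a$ the term $j=0$ therefore dominates in \eqref{Ip}, and
\[
|I_p|\ge\frac{|\Phi(x)|}{2C}-e^{-X}\gg e^{-\delta X/2}.
\]
At most $\eta'X$ of the intervals $[l,l+1]\subset[0,4X]$, with $l$ an integer, contain no $x$ satisfying \eqref{goodx}. By Chebyshev's bound the primes with $x_p$ in these intervals contribute $O(\eta')\le\eta/2$ to $\sum1/p$. Hence $\sum_{p\in\cQ}|I_p|/p\gg e^{-\delta X/2}$, which contradicts \eqref{HB} for large $X$.
\end{proof}

\section{The bilinear bias -- Proof of Lemma \ref{shift}}\label{sec5}

We keep the notation of Section \ref{sec3}. Fix $g$ as in \eqref{g}, and $s=\sigma_0+z$ with $|\Re z|\le\delta$. Constants in exponents such as $W^{O(1)}$ are absolute, and $q$ is so large that constants and powers of $X$ are absorbed by $W$. Since $M$ is a fixed power of $e^X$, we can choose $\delta$ so that each of the finitely many expressions $W^{O(1)}M^{-c}$ below, with $c=c(\sigma_0)>0$, tends to zero. Also $\sum_{p\in\cP}1/p\le1$.

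Let $\cM$ be the set of primes $m\equiv1\pmod h$ in $(M,M+MW^{-5}]$. By Hoheisel's theorem $|\cM|\ge MW^{-6}$. For $m\in\cM$ and $p\in\cP$ define
\[
\Gamma_{mp}=\frac{m^{\sigma_0}}{|\cM|}\,\frac{w_p}{p^{1-\sigma_0}}\,e(-\vartheta mp),\qquad
\beta_p=\sum_{m\in\cM}\Gamma_{mp}\overline{\omega(m)}.
\]
Then $|\beta_p|\le2W/M\le\frac14$.

We work in the Banach algebra $\ell^1$ of arithmetic functions, and write Dirichlet convolution as a product. Let $[n]$ be the point mass at $n$, so that $[1]=1$. Put
\[
\widehat\phi(\xi)=\sum_n\phi(n)e(\xi n),\qquad\norm\phi_*=\sup_\xi|\widehat\phi(\xi)|.
\]
Since $\widehat{[n]\phi}(\xi)=\widehat\phi(n\xi)$, we have $\norm{\psi\phi}_*\le\norm\psi_1\norm\phi_*$. Let
\[
x_m=m^{-s}[m],\qquad Y_m=\sum_{p\in\cP}\Gamma_{mp}p^{-s}[p],\qquad\gamma=\sum_{m\in\cM}x_mY_m.
\]
Then $\norm{x_m}_1,\norm{Y_m}_1\le\frac12$, $|\gamma(n)|\le W^{O(1)}/n$ and $\norm\gamma_1\le W^{O(1)}$.

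For $1\le n<q$ the distance from $n\vartheta$ to the nearest integer is at least $1/(2q)$. So for an integer $1\le|l|\le M$ the points $l\vartheta m$, $m\in\cM$, are $1/(2q)$-spaced. All $p\in\cP$ exceed $q$, and the large sieve on each of $O(X)$ dyadic ranges gives
\begin{equation}\label{LS}
\sum_{m\in\cM}\Bigl|\sum_{p\in\cP}\frac{c_p}pe(l\vartheta mp)\Bigr|^2\ll X\sum_{p\in\cP}\frac{|c_p|^2}p.
\end{equation}
By Cauchy--Schwarz, for any $|u_m|,|v_p|\le1$,
\begin{equation}\label{orth}
\Bigl|\sum_{m,p}u_mv_p\gamma(mp)e(d\vartheta mp)\Bigr|\le W^{O(1)}M^{-1/2}\qquad(d=0\text{ or }2\le d\le M).
\end{equation}
The case $d=0$ says that $\gamma$ correlates with no bounded multiplicative function. This makes the higher powers of $\gamma$ small at \emph{every} frequency.

\begin{lem}\label{powers}
We have $\norm{e^\gamma-1-\gamma}_*=o(1)$. In particular $\norm{e^\gamma}_*\le W^{O(1)}$.
\end{lem}

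\begin{proof}
Put $k_0=10(W+\norm\gamma_1)=W^{O(1)}$. The terms $\gamma^k/k!$ with $k>k_0$ have total $\ell^1$-norm $O(e^{-W})$. It therefore suffices to show that
\begin{equation}\label{gk}
\norm{\gamma^k}_*\le W^{O(k)}M^{-k/16}\qquad(2\le k\le k_0).
\end{equation}
In this range $k!\le W^{O(k)}$. Split $\gamma$ into $O(X)$ pieces according to the dyadic range of $p$. It is enough to bound $\widehat\phi(\xi)$ for a product $\phi=\gamma_1\cdots\gamma_k$ of pieces, where $\gamma_i$ is supported in $(N_i,4N_i]$ and $N_i\ge e^X$. Put $N=N_1\cdots N_k$ and $Q=M^{k/8}$. By Dirichlet's theorem
\[
\xi=\frac b{q'}+\xi',\qquad(b,q')=1,\quad q'\le\frac NQ,\quad|\xi'|\le\frac Q{q'N}.
\]

Suppose first that $q'>Q$. Write $\phi=\phi'\phi''$, where $\phi'$ is the product of the first $\lfloor k/2\rfloor$ pieces. The two factors are supported in $(N',4^kN']$ and $(N'',4^kN'']$, where $N'N''=N$ and $N',N''\ge e^{kX/3}\ge Q$. An integer has at most $j!^2$ ordered factorizations into $j$ numbers $mp$, so $|\phi'(n)|,|\phi''(n)|\le W^{O(k)}/n$. Now \eqref{vin} gives
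\[
|\widehat\phi(\xi)|\le W^{O(k)}\Bigl(\frac1{q'}+\frac1{N'}+\frac1{N''}+\frac{q'}N\Bigr)^{1/2}\le W^{O(k)}Q^{-1/2}.
\]

Suppose next that $q'\le Q$. Write $\gamma_i=\gamma_i'+\gamma_i''$, where $\gamma_i'$ is the restriction to integers coprime to $q'$. At most $k$ primes above $M$ divide $q'$, so $\norm{\gamma_i''}_1\le W^{O(1)}/M$. Expand $\phi$ into $2^k$ terms $\phi'\phi''$, where now $\phi'$ is a product of $j$ of the $\gamma_i'$ and $\phi''$ is a product of $k-j$ of the $\gamma_i''$. Fix $n''$ in the support of $\phi''$.

On the reduced residues modulo $q'$, the function $n'\mapsto e(bn'n''/q')$ is a linear combination of Dirichlet characters $\chi$. By Parseval's identity its coefficients have absolute sum at most $Q^{1/2}$. Also, for $N\le n\le4^kN$,
\[
e(\xi'n)=\int_\R F(t)n^{it}dt,\qquad\int_\R|F(t)|\,dt\ll k4^kQ.
\]
To see this, multiply $y\mapsto e(\xi'e^y)$ by a cut-off of slope at most $1$ which equals $1$ on $[\log N,\log(4^kN)]$ and vanishes at distance $1$ from it. If $G$ is the product, its Fourier transform has $L^1$-norm $\ll\norm G_2+\norm{G'}_2$.

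The sum $\sum_{n'}\phi'(n')\chi(n')n'^{it}$ factors into $j$ sums of the form \eqref{orth} with $d=0$. Summing over $n''$ trivially, we get
\[
|\widehat\phi(\xi)|\le W^{O(k)}Q^{3/2}M^{-k/2}\le W^{O(k)}Q^{-1/2}.
\]
This proves \eqref{gk}.
\end{proof}

Define $Z(n)=\omega'(n)n^{-s}$ if $n$ is composed of primes from $\cM\cup\cP$, and $Z(n)=0$ otherwise.

\begin{lem}\label{variance}
We have $\sup_\xi\E|\widehat Z(\xi)-\widehat{e^\gamma}(\xi)|^2=o(1)$.
\end{lem}

\begin{proof}
Let $\tom$ be attached to $\omega'$ by \eqref{conv}, and write $\omega_m=\omega(m)$. With $v$ composed of primes from $\cP$,
\[
Z=Z_1\sum_v\tom(v)v^{-s}[v],\qquad Z_1=\prod_{m\in\cM}(1-\omega_mx_m)^{-1}\exp(\overline{\omega_m}Y_m).
\]
The factors of $Z_1$ are independent, and the one belonging to $m$ has mean $\exp(x_mY_m)$. Write this factor as $\exp(x_mY_m)(1+U_m+V_m)$, where
\[
U_m=\exp(\overline{\omega_m}Y_m)-1,\qquad
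V_m=\exp(\overline{\omega_m}Y_m)\bigl((1-\omega_mx_m)^{-1}\exp(-x_mY_m)-1\bigr).
\]
Then $U_m$ and $V_m$ have mean zero, $\norm{V_m}_1\ll m^{-\sigma}$, and $Z_1=e^\gamma\prod_m(1+U_m+V_m)$. Expand the product over subsets of $\cM$. Distinct subsets give orthogonal terms, and within each subset we use Cauchy--Schwarz. With $U_T=\prod_{m\in T}U_m$ and $V_S=\prod_{m\in S}V_m$ this gives
\begin{equation}\label{ST}
\E|\widehat{Z_1}(\xi)-\widehat{e^\gamma}(\xi)|^2\le\sum_{S,T}2^{|S|+|T|}\,\E\bigl|(e^\gamma V_SU_T)^\wedge(\xi)\bigr|^2,
\end{equation}
where $S,T\subset\cM$ are disjoint and not both empty.

Fix $S$ and the $\omega_m$ with $m\in S$, and put $\phi=e^\gamma V_S$. Expand $U_T$ into monomials in the $\overline{\omega_m}$, which are orthonormal. We obtain
\[
\sum_{T\ne\emptyset}2^{|T|}\,\E\bigl|(\phi U_T)^\wedge(\xi)\bigr|^2
\le\sum_{l\ge1}\frac{2^l}{l!}\sum_{m_1,\dots,m_l}\bigl|(\phi Y_{m_1}\cdots Y_{m_l})^\wedge(\xi)\bigr|^2.
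\]
Here
\[
(\phi Y_{m_1}\cdots Y_{m_l})^\wedge(\xi)=\sum_{p_1,\dots,p_l}\widehat\phi(p_1\cdots p_l\xi)\prod_{i=1}^l\Gamma_{m_ip_i}p_i^{-s}.
\]
By \eqref{LS} we have $\sum_m|\sum_p\Gamma_{mp}p^{-s}c_p|^2\le\Lambda\sum_p|c_p|^2/p$ with $\Lambda=W^{O(1)}M^{2\sigma_0-2}$. Using this in each of the $l$ variables, we bound the sum over $m_1,\dots,m_l$ by $\Lambda^l\norm\phi_*^2$. Since $\norm\phi_*\le\norm{e^\gamma}_*\prod_{m\in S}\norm{V_m}_1$, the right side of \eqref{ST} is at most
\[
\norm{e^\gamma}_*^2\Bigl(\exp\Bigl(2\Lambda+O\Bigl(\sum_{m\in\cM}m^{-2\sigma}\Bigr)\Bigr)-1\Bigr)
\le W^{O(1)}\bigl(M^{2\sigma_0-2}+M^{1-2\sigma_0}\bigr)=o(1).
\]
In particular $\E|\widehat{Z_1}(\xi)|^2\le W^{O(1)}$ for all $\xi$. Finally, apply \eqref{moment} conditionally on the $\omega_m$ to get
\[
\E|\widehat Z(\xi)-\widehat{Z_1}(\xi)|^2\ll\sum_{v\ge e^X}v^{\delta-2\sigma}\,\E|\widehat{Z_1}(v\xi)|^2\le W^{O(1)}M^{1-2\sigma_0}=o(1).\qedhere
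\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{shift}]
Let $d$ run over the integers free of primes from $\cM\cup\cP$. The $\omega(d)=\omega'(d)$ are orthonormal and independent of $Z$, and
\[
D(s,\omega')=\sum_d\frac{\omega(d)}{d^s}\sum_nZ(n)a_{dn}.
\]
By \eqref{an} and Lemmas \ref{powers} and \ref{variance}, replacing $Z$ by $1+\gamma$ causes an error with mean square $o(1)\sum_dd^{-2\sigma}=o(1)$.

The term $1$ contributes $\sum_da_d\omega(d)d^{-s}$. This differs from $D(s,\omega)$ only in terms with index above $M$, whose sum has mean square $o(1)$.

In the contribution of $\gamma$, the term $d=1$ is
\[
\sum_n\gamma(n)a_n=\frac1{|\cM|}\sum_{m\in\cM}m^{-z}\sum_{p\in\cP}\frac{w_p}{p^{1+z}}=g(s)+O(W^{-1})
\]
for bounded $z$, because $(m/M)^{-z}=1+O(W^{-5})$ and $|g(s)|\le W^4$. On the support of $\gamma$ we have $a_{dn}=e(d\vartheta n)\mathbf 1_{d\equiv1\,(h)}$. We use \eqref{orth} for $2\le d\le M$ and the trivial bound for $d>M$. The terms $d\ge2$ then have mean square at most $W^{O(1)}(M^{-1}+M^{1-2\sigma_0})=o(1)$.

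All these estimates are uniform in $g$, and in $s$ on a neighbourhood of $K$. The lemma follows by subharmonicity.
\end{proof}

\section{Proof of Theorem \ref{th3}}

Choose $\rho_0,\rho_1,\rho_2$ with $\frac12<\rho_0<\Re(s)<\rho_1<\rho_2<1$ for $s\in K$. Let $I_j=(2^j,2^{j+1}]$, and for $n\in I_j$ put $u_n=\log_2n-j$. We use biases of the form
\begin{equation}\label{form}
\beta_p=\overline{a_p}\,Q_j(u_p)\qquad(p\in I_j),
\end{equation}
where $Q_j$ is a polynomial of degree at most $k_j=\lfloor j/\sqrt{\log j}\rfloor$, and $Q_j=0$ for small $j$. Let $\norm Q$ be the maximum of $|Q|$ on $[0,1]$. Markov's inequality gives $\norm{Q_j'}\le2k_j^2\norm{Q_j}$. Put
\[
R_j=\max_{x\in I_j}\Bigl|\sum_{\substack{2^j<n\le x\\ n\text{ composite}}}a_n\omega(n)\Bigr|.
\]

\begin{lem}\label{composite}
There are $c_1,\eps_1>0$, depending only on $\rho_0$ and $(a_n)$, with the following property. Suppose that \eqref{N} holds both when $\mathcal V$ is the set of all positive integers and when it is the set of primes. If $\rho_0\le\rho\le1$ and $\norm{Q_i}\le C2^{i(\rho-1)}$ for all $i<j$, then $R_j\ll2^{j(\rho-c_1)}$. The implied constant depends only on $C$, $\rho_0$, $(a_n)$ and the constant in \eqref{N}.
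\end{lem}

\begin{proof}
Let $2^j\le x\le2^{j+1}$. By \eqref{conv}, the sum of $a_n\omega(n)$ over the non-primes $n\le x$ is
\[
{\sum_{vm\le x}}'\,\tom(v)E_\beta(m)a_{vm}-\sum_{p\le x}\tom(p)a_p,
\]
where the dash excludes the pairs with $v=1$ and $m$ prime. The last sum is $O(x^{1/2+\eps_1})$. In the first sum all prime factors of $m$ are at most $2^j$, so $E_\beta(m)\ll m^{\rho-1+\eps_1}$.

We may assume $c\le\frac12$ in \eqref{P}. Put $\nu=c/10$, and let $0<\kappa\le\nu$ be chosen later. Summing over $v$ first and using \eqref{N}, we see that the terms with $v>x^\kappa$ contribute
\begin{equation}\label{largev}
\ll x^{2\eps_1}\sum_{m\le x^{1-\kappa}}m^{\rho-1}(x/m)^{1/2}\ll x^{\rho-\kappa(\rho-1/2)+2\eps_1}.
\end{equation}
Now fix $v\le x^\kappa$, and divide the sum $\sum_m'E_\beta(m)a_{vm}$ into three parts.

(1) The terms with $m\le x^{1-\nu}$ contribute $O(x^{\rho(1-\nu)+\eps_1})$.

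(2) Let $m>x^{1-\nu}$, and suppose that $p^l\|m$ with $p^l>x^{1-3\nu}$. This prime power is unique. The terms with $l\ge2$ contribute $O(x^{\rho-1/2+4\nu+\eps_1})$ trivially. If $l=1$, write $m=dp$, so that $2\le vd\le x^{4\nu}\le p^c$. For fixed $d$ the prime $p$ runs over an interval. By \eqref{form}, \eqref{P} and partial summation on each block $I_i$,
\[
\sum_p\beta_pa_{vdp}\ll x^{\rho-c}\log^3x.
\]
Summing over $d\le x^{3\nu}$ gives $O(x^{\rho-c/2})$.

(3) In the remaining terms, order the prime power factors of $m$ by increasing prime. Write $m=m_1m_2$, where $m_1$ is the shortest initial product exceeding $x^\nu$. Then $m_1\le x^{1-2\nu}$, hence $m_2>x^\nu$, and $E_\beta(m)=E_\beta(m_1)E_\beta(m_2)$. The variables are linked only by $x^{1-\nu}<m_1m_2\le x/v$, and by the condition that the largest prime factor of $m_1$ is below the least prime factor of $m_2$. We split into dyadic boxes and remove these conditions by Perron's formula, at the cost of a power of $\log x$ (see \cite[Chapter 3]{Harman}). Then \eqref{B} in the range $\nu/2$, applied to the variables $vm_1$ and $m_2$, gives $O(vx^{\rho-c'+2\eps_1})$ for some $c'>0$.

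For small $\eps_1$ the three parts add up to $O(vx^{\rho-c_2})$, with $c_2>0$ independent of $\kappa$. Take $\kappa=\min(\nu,c_2/4)$, sum over $v\le x^\kappa$ using $|\tom(v)|\le\tau(v)$, and add \eqref{largev}. The lemma follows if $\eps_1$ is small enough.
\end{proof}

\begin{lem}\label{target}
For every polynomial $f$, every $J$ and every $\eps>0$ there is a finitely supported sequence $t_n$, $n>2^J$, with $|t_n|\le n^{\rho_1-1}$ and $\norm{\sum t_nn^{-s}-f}_K<\eps$.
\end{lem}

\begin{proof}
Otherwise the Hahn--Banach theorem gives a measure $\mu$ on $K$ with $\int f\,d\mu\ne0$, such that $\Phi(x)=\int e^{-sx}d\mu(s)$ satisfies $\sum n^{\rho_1-1}|\Phi(\log n)|<\infty$. Since $\Phi'(x)\ll e^{-x/2}$ for $x\ge0$, this gives $\int_0^\infty e^{\rho_1x}|\Phi(x)|\,dx<\infty$. So $\int_0^\infty e^{wx}\Phi(x)\,dx$ is analytic for $\Re w<\rho_1$. It agrees with $\int(s-w)^{-1}d\mu(s)$ for $\Re w<\frac12$, and hence on the connected set $\{\Re w<\rho_1\}\setminus K$. The latter integral therefore extends from $\C\setminus K$ to an entire function which vanishes at infinity. So all moments of $\mu$ vanish, a contradiction.
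\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Fix a polynomial $f$ and $\eps>0$. There are a polynomial $f_0$ and $\eta>0$ such that for all large $J$ the event
\begin{equation}\label{start}
|\omega(h)-1|<\eps,\qquad\Bigl\|\sum_{n\le2^J}a_n\omega(n)n^{-s}-f_0\Bigr\|_K<\eps
\end{equation}
has Haar measure at least $3\eta$. We first choose $J$ large. We then take $t_n$ from Lemma \ref{target} for the polynomial $f-f_0$. Finally we choose a large $J'>J$ with $t_n=0$ for $n>2^{J'}$.

Put $Q_j=0$ unless $J\le j<J'$. In that range the values $\omega(n)$ at composite $n\in I_j$ are known before the primes of $I_j$ are drawn. We can therefore define $Q_j$ by
\begin{equation}\label{match}
\sum_{p\in I_j}|a_p|^2Q_j(u_p)u_p^l=\sum_{n\in I_j}\bigl(t_n-a_n\omega(n)\mathbf 1_{n\text{ composite}}\bigr)u_n^l\qquad(0\le l\le k_j).
\end{equation}
Indeed, a polynomial $Q$ of degree at most $k_j$ satisfies $|Q|\ge\norm Q/2$ on an interval of length $1/(4k_j^2)$ in $[0,1]$. The first part of \eqref{P} then gives
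\[
\sum_{p\in I_j}|a_p|^2|Q(u_p)|^2\gg2^jj^{-3}\norm Q^2.
\]
So \eqref{match} has a unique solution. Testing it against $\overline{Q_j}$ and summing by parts, we get
\begin{equation}\label{Qj}
\norm{Q_j}\ll j^52^{-j}\Bigl(R_j+\sum_{n\in I_j}|t_n|\Bigr).
\end{equation}
If $\norm{Q_j}>\frac14$ we replace $Q_j$ by $0$, so that \eqref{form} is a legitimate bias.

By Lemma \ref{noise}, with probability at least $\eta$ we have both \eqref{start} and the two bounds \eqref{N} needed in Lemma \ref{composite}. Their constants do not depend on $J$, $(t_n)$ or $J'$. We work on this event.

If $J$ is large enough, then $\norm{Q_j}\le2^{j(\rho_2-1)}$ for all $j$. This follows by induction from \eqref{Qj}, Lemma \ref{composite} with $C=1$ and $\rho=\rho_2$, and the bound $\sum_{I_j}|t_n|\le2^{j\rho_1}$. In particular no $Q_j$ is ever replaced by $0$.

Now we use that $t_n$ is finitely supported. If $\norm{Q_j}\ll2^{j(\rho-1)}$ for all $j$, with $\rho\ge\rho_0$, then Lemma \ref{composite} and \eqref{Qj} give the same bound with $\rho-c_1/2$ in place of $\rho$. After finitely many steps we reach
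\begin{equation}\label{final}
R_j\ll2^{j\rho_0}\qquad\text{for all }j.
\end{equation}
The constant depends on $(t_n)$, but not on $J'$ or on $\omega$.

We split $\sum_{n>2^J}(a_n\omega(n)-t_n)n^{-s}$ into three parts, using $\omega(p)=\beta_p+\tom(p)$.
\begin{itemize}
\item The sum $\sum_{p>2^J}\tom(p)a_pp^{-s}$ is less than $\eps$ on $K$ for large $J$, by \eqref{N}.
\item For $J\le j<J'$ the other terms in $I_j$ form a sum $\sum b_nn^{-s}$ with $|b_n|\le2$. By \eqref{match}, $\sum b_nu_n^l=0$ for $l\le k_j$. Expanding $n^{-s}=2^{-js}2^{-su_n}$ in powers of $u_n$, we bound the sum by $2^j(O_K(1)/k_j)^{k_j}\le2^{-j}$. The total is less than $\eps$ for large $J$.
\item For $j\ge J'$ only composite terms remain. By \eqref{final} and partial summation their total is less than $\eps$ on $K$ for large $J'$.
\end{itemize}
Thus with positive probability $|\omega(h)-1|<\eps$ and $\norm{D(\cdot,\omega)-f}_K<5\eps$. Lemma \ref{limit} completes the proof.
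\end{proof}

\section{Proof of Theorem \ref{th4}}

(a) The Thue--Morse sequence has bounded partial sums. The Rudin--Shapiro sequence has sum $O(2^{l/2})$ on every block $[i2^l,(i+1)2^l)$, and hence $O(H^{1/2})$ on every interval of length $H$. So \eqref{A} holds with $\theta=\frac12$. The type II estimate of Mauduit and Rivat \cite[Proposition 2]{MR} applies to both sequences. It saves a power of $MN$ in the sum \eqref{B}, for arbitrary bounded coefficients, when $(MN)^{1/4}\le M\le N$. Theorem \ref{th2} applies.

(b) Here $a_n=\sum_{N(\mathfrak c)=n}\tilde g(\mathfrak c)$, and $|a_n|\le\tau(n)$. Heath-Brown and Patterson \cite{HBP} show that $\sum_{n\le x}a_n\ll x^{5/6+\eps_1}$. They also show that $a_p=2\cos\theta_p$, with $\theta_p$ equidistributed as $p\equiv1\pmod3$ varies. Since $\min(H,x^{5/6})\le H^{1/2}x^{5/12}$, we have \eqref{A} with $\theta=\frac{11}{12}$.

It remains to check \eqref{B}. For $(m,n)=1$ twisted multiplicativity gives
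\[
a_{mn}=\sum_{N(\mathfrak c)=m}\ \sum_{N(\mathfrak d)=n}\tilde g(\mathfrak c)\tilde g(\mathfrak d)\overline{\Bigl(\frac{\mathfrak c}{\mathfrak d}\Bigr)_3},
\]
and $\tilde g$ is supported on squarefree elements. By the cubic large sieve \cite[Theorem 2]{HB}, a bilinear form over $m\le M$, $n\le N$, with bounded coefficients and with the right side as kernel, is
\[
\ll(MN)^{1/2+\eps_1}\bigl(M+N+(MN)^{2/3}\bigr)^{1/2}.
\]
Let $y$ be a small power of $MN$. We detect $(m,n)=1$ by M\"obius inversion and bound the divisors above $y$ trivially. This gives \eqref{B}, restricted to coprime pairs, in every range. For general pairs write $n=n_0n_1$, where $n_0$ is the largest divisor of $n$ composed of primes dividing $m$. The number of pairs with $n_0>y$ is
\[
\ll MN\sum_{n_0>y}\frac1{n_0\operatorname{rad}(n_0)}\ll MNy^{-1/2}.
\]
For each $n_0\le y$ we apply the coprime case to the variables $mn_0$ and $n_1$, taking for $y$ a still smaller power if necessary. So \eqref{B} holds and Theorem \ref{th2} applies.

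(c) Let $\norm x$ be the distance from $x$ to the nearest integer. Roth's theorem gives $\sum_{l\le L}\norm{l\lambda}^{-1}\ll L^{1+\eps_1}$. Weyl differencing then gives \eqref{A} with $\theta=\frac12$. Let $S$ be the sum in \eqref{B}. Two applications of Cauchy--Schwarz, Weyl differencing in $m$ and the divisor bound give
\[
|S|^4\ll(MN)^2\sum_{n,n'}\ \sum_{0\le l\le M}\min\bigl(M,\norm{2\lambda l(n^2-n'^2)}^{-1}\bigr)
\ll(MN)^{4+\eps_1}\Bigl(\frac1M+\frac1N\Bigr).
\]
So \eqref{B} holds in every range. The first part of \eqref{P} is the prime number theorem. For the second, $a_{dp}\overline{a_p}=e(\xi p^2)$ with $\xi=(d^2-1)\lambda$. Let $2\le d\le x^{1/5}$ with $x$ large. The theorems of Dirichlet and Roth give a reduced fraction $b/q'$ with $|\xi-b/q'|\le q'^{-2}$ and $x^{1/2}\le q'\le x$. Ghosh's estimate \cite{Ghosh}
\[
\sum_{p\le x}e(\xi p^2)\log p\ll x^{1+\eps_1}\Bigl(\frac1{q'}+\frac1{x^{1/2}}+\frac{q'}{x^2}\Bigr)^{1/4}
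\]
and partial summation give \eqref{P}. Theorem \ref{th3} applies. \qed

\end{document}
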